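# Excluded $t$-factors by deletion and contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takazawa stated a min-max formula for $t$-matchings of a bipartite graph that contain no $t$-factor of any prescribed vertex set. He derived it from an augmenting-path algorithm with nested shrinking. As printed, the theorem fails for $K_{2,3}$, because its hypothesis does not require expansions to respect feasibility. With that requirement added, we prove the formula by a short induction on the number of prescribed sets, using only the max-flow min-cut theorem. The same induction gives a corrected weighted theorem.

## 1. Introduction

Let $G=(V,E)$ be a bipartite graph, $t$ a positive integer, and $\mathcal U$ a family of vertex sets. A *$t$-matching* is an edge set with all degrees at most $t$. It is *feasible* if it contains no $t$-factor of $G[U]$ for any $U\in\mathcal U$. Takazawa's main theorem [13, Theorem 3.3] states that, if $(G,\mathcal U,t)$ "admits expansion", then the maximum size of a feasible $t$-matching is

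$$
\min_{X\subseteq V}\Big(t|X|+|R_X|+\sum_{U\in\mathcal C_X}\big(t|U|/2-1\big)\Big). \tag{1}
$$

Here $\mathcal C_X$ consists of the members of $\mathcal U$ that are components of $G-X$, and $R_X$ is the set of edges in the other components. All references to [13] are to the arXiv version; I have not compared it with the journal version.

**Earlier results.** Min-max theorems were previously known for:

- square-free 2-matchings (Hartvigsen [6], Király [7]);
- $K_{t,t}$-free $t$-matchings (Frank [5], and Makai [9] with weights);
- 2-matchings with Hamilton-laceable prescribed sets (Takazawa [12]);
- even factors (Cunningham and Geelen [3], Pap and Szegő [11]);
- triangle-free 2-matchings with edge multiplicities (Cornuéjols and Pulleyblank [2]).

The simplest earlier method that I know is Pap's [10], which treats even factors and square-free 2-matchings; see also [1, Section 3]. It follows an augmenting path until a forbidden cycle would appear, shrinks that cycle, and recurses. Takazawa extends this scheme to general families and reads the minimizer off the final auxiliary digraph.

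**What is new.**

1. The theorem is false as printed, so it cannot be proved in that form. Section 2 gives counterexamples and a corrected hypothesis. For connected members, the conclusion (1) is unchanged.
2. Section 3 proves the corrected theorem, for arbitrary degree bounds and prescribed subgraphs. Section 4 verifies the hypothesis for all five problems above.
3. Section 5 treats the weighted theorem [13, Theorem 4.1], which is also false as printed.

The proof is simpler than the Pap–Takazawa scheme in three respects.

- The member to shrink is found by dropping constraints. There are no augmenting paths or reachability invariants.
- It is chosen maximal, so every member meeting it can be forgotten. Shrinkings never nest.
- An optimal solution misses both new vertices, so the dual solution lifts without a case analysis.

Shrinking itself, and the use of an exposed shrunk vertex to lift a dual solution, come from Edmonds [4] and Pap [10]. The new proof does not give a polynomial algorithm.

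## 2. The statement

### Definitions

Let $G=(V,E)$ be a finite bipartite graph with colour classes $V^+$ and $V^-$. Parallel edges are allowed. Fix $b:V\to\mathbb Z_{>0}$. A *$b$-matching* is a subset of $E$ with degree at most $b(v)$ at each vertex $v$.

Let $\mathcal U$ be a family of subgraphs, called *members*, such that
$$k(U):=\tfrac12\, b(V(U))$$
is a positive integer for each member $U$. Put $U^\pm=V(U)\cap V^\pm$. Takazawa's setting is $b\equiv t$ with induced subgraphs. Throughout, "disjoint" means vertex-disjoint.

A $b$-matching $F$ *fills* $U$ if it contains $k(U)$ edges of $U$. These edges then saturate $V(U)$, so no other edge of $F$ meets $U$. We call $F$ *feasible* if it fills no member.

For $Z\subseteq V$, let $\mathcal U-Z$ be the family of members avoiding $Z$, and let $F-Z$ be the set of edges of $F$ avoiding $Z$. We write $-U$ for $-V(U)$.

A $b$-matching $F$ *fits* $U$ if it has no edge of $U$, at most one edge meeting $U^+$, and at most one edge meeting $U^-$. An *expansion* of such an $F$ is a $b$-matching obtained by adding $k(U)-1$ edges of $U$.

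Takazawa's hypothesis [13, Definition 3.2] says that every $F$ fitting a member $U$ has an expansion. He also asks that the vertices of $U$ met by $F$ become saturated, which is automatic when $|U^+|=|U^-|$.

### Why the printed hypothesis is insufficient

All the following examples have $t=1$ and satisfy that hypothesis.

**Example 1.** Let $G=K_{2,3}$, with its three 4-cycles as members. A matching that fits a 4-cycle has at most one edge and can be expanded. Any two disjoint edges fill a member, so the maximum is $1$.

If $\mathcal C_X=\emptyset$, the expression in (1) bounds every ordinary matching and is at least $2$. Otherwise $|X|=1$ and the expression equals $2$. Thus (1) is false. The weighted theorem fails too: the vector with $1/4$ on every edge satisfies its linear program and has value $3/2$.

**Example 2.** Join two vertices by four internally disjoint paths of length three. The members are two hexagons, formed by the first two paths and by the last two. This encodes triangle-free 2-matchings in two triangles sharing a vertex.

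A perfect matching uses the end edges of one path and the middle edges of the others, so it fills a hexagon. Hence the maximum is $4$. The expression in (1) is at least $5$ if $\mathcal C_X=\emptyset$, and equals $4+2$ otherwise.

**Example 3.** Given a graph $\Gamma$, let $G$ consist of disjoint edges $e_v$, one for each vertex of $\Gamma$. Take a member $e_u\cup e_v$ for each edge $uv$ of $\Gamma$. Feasible matchings correspond to stable sets of $\Gamma$. So, unless NP = coNP, no efficiently checkable min-max formula holds under the printed hypothesis. It is the hypothesis that must change.

The case $\Gamma=K_2$ also shows that, for disconnected members, "component" must be replaced by "union of components".

### The corrected theorem

Call $\mathcal U$ *expandable* if the following holds.

> **(E)** If $F$ fits a member $U$ and fills no member disjoint from $U$, then some expansion of $F$ is feasible or fills a member containing $U$.

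All expansions of $F$ have the same number of edges in any member that contains $U$ or is disjoint from $U$. So (E) asks for a feasible expansion except when this count rules one out. Producing a feasible expansion is the task of the procedure Expand in [13].

Call $\mathcal U$ *hereditarily expandable* if $\mathcal U-Z$ is expandable for every $Z\subseteq V$. For $t\ge2$ this is equivalent to (E). For $t=1$ it follows from a union rule (Lemma 3). The argument in [13] tacitly uses such a rule: it shrinks a violated member together with the shrunk members it meets, and then treats the result as a member.

A *certificate* is a pair $(X,\mathcal L)$, where $X\subseteq V$ and $\mathcal L$ is a family of disjoint members, each a union of components of $G-X$. Let $R$ be the set of edges of $G-X$ lying in no member of $\mathcal L$. The *cost* of the certificate is
$$
b(X)+|R|+\sum_{U\in\mathcal L}\big(k(U)-1\big).
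$$

**Theorem 1.** *If $\mathcal U$ is hereditarily expandable, then the maximum size $\nu$ of a feasible $b$-matching equals the minimum cost of a certificate.*

**Corollary 2 (Takazawa's formula).** *If, in addition, $b\equiv t$ and the members are connected induced subgraphs, then $\nu$ is given by (1).*

*Proof.* Expanding $F=\emptyset$ shows that each member $U$ has at least $k(U)-1$ edges. Hence $\mathcal L=\mathcal C_X$ is a cheapest choice for each $X$. ∎

## 3. Proof of Theorem 1

Given a certificate, a feasible $F$ has at most $b(X)$ edges meeting $X$, at most $|R|$ edges in $R$, and at most $k(U)-1$ edges in each $U\in\mathcal L$. So $|F|$ is at most the cost, and

$$\text{if equality holds, then $F$ meets every vertex of $X$ and contains $R$.}\tag{2}$$

We find a certificate of cost at most $\nu$ by induction on $|\mathcal U|$.

For $\mathcal U=\emptyset$, use the integral max-flow min-cut theorem. Direct $E$ from $V^+$ to $V^-$ with unit capacities. Join a source to $V^+$, and $V^-$ to a sink, with capacities $b$. A cut with source side $S$ has capacity $b(X)+|E(G-X)|$, where $X=(V^+\setminus S)\cup(V^-\cap S)$.

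Now let $\mathcal U\neq\emptyset$. For a member $U$, let $\nu_U$ be the maximum size of a feasible $b$-matching avoiding $V(U)$. Call $U$ *binding* if
$$\nu_U+k(U)>\nu .$$
If a $b$-matching $N$ fills $U$, then $|N|=|N-U|+k(U)$. Therefore

$$\text{if $|N|>\nu$, $N$ fills $U$, and $N-U$ is feasible, then $U$ is binding.}\tag{3}$$

**Deletion.** Choose a vertex $z$ of some member. If the optimum for $\mathcal U-z$ is still $\nu$, induction gives the required certificate.

Otherwise some $b$-matching $N$ with $|N|>\nu$ fills only members containing $z$. It fills at least one of them, and removing that member leaves a feasible $b$-matching. By (3), a binding member exists.

**Contraction.** Let $U$ be an inclusion-maximal binding member. Form $H$ from $G$ by deleting $E(U)$ and replacing $U^+$ and $U^-$ by single vertices $u^+$ and $u^-$, each with degree bound $1$. Give $H$ the family $\mathcal U-U$, and let $\nu_H$ be its optimum.

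The $b$-matchings of $H$ are exactly the $b$-matchings of $G$ that fit $U$. For members disjoint from $U$, fitting, filling and expanding mean the same in both graphs. So $\mathcal U-U$ is hereditarily expandable in $H$. We claim that

$$\nu_H+k(U)-1\le\nu. \tag{4}$$

Suppose not. Take an optimal $F$ in $H$, and let $N$ be its expansion given by (E). Since $|N|>\nu$, it is not feasible, so it fills a member $W\supseteq U$. We have $W\ne U$, because $N$ has only $k(U)-1$ edges of $U$. Also $N-W$ is feasible, because it is contained in $F-U$. By (3), $W$ is binding, contrary to maximality. This proves (4).

**Lifting.** By induction, $H$ has a certificate $(X,\mathcal L)$ of cost $\nu_H$. Since $U$ is binding, (4) gives $\nu_H\le\nu_U$. So some optimal solution in $H$ misses both $u^+$ and $u^-$.

By (2), neither vertex lies in $X$ or meets $R$. Neither lies in a member of $\mathcal L$. Hence both are isolated in $H-X$, which means that $U$ is a union of components of $G-X$. Thus $(X,\mathcal L\cup\{U\})$ is a certificate in $G$, of cost $\nu_H+k(U)-1\le\nu$. ∎

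## 4. Checking the hypothesis

This section shows the range of Theorem 1. It is not used in the proof.

**Lemma 3.** *An expandable family is hereditarily expandable in either of the following cases.*

1. *$b(v)\ge2$ for every vertex $v$.*
2. *(Union rule.) The expansion in (E) can always be chosen so that, for every member $W$ it fills, $U\cup W$ is also a member that it fills.*

*Proof.* Let $F$ fit $U\in\mathcal U-Z$ and fill no member of $\mathcal U-Z$ disjoint from $U$. Obtain $F_0$ from $F$ by deleting the edges that meet $Z$ but not $U$. Then $F_0$ fills no member of $\mathcal U$ disjoint from $U$. Let $F_0\cup A$ be its expansion given by the hypothesis.

Since $F$ and $F_0$ have the same edges meeting $U$, the set $F\cup A$ is an expansion of $F$. The two expansions fill the same members of $\mathcal U-Z$. If they fill none, we are done.

Suppose they fill such a member $W$. Then $F_0\cup A$ fills a member $W'\supseteq U$, and it suffices to find one that avoids $Z$. In case 2, take $W'=U\cup W$. In case 1, each vertex of $Z$ has degree at most one in $F_0\cup A$, so it lies in no filled member. ∎

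### Connected expansions

Suppose the members are induced, and every $F$ fitting a member $U$ has an expansion whose added edges form a connected spanning subgraph of $U$. The vertex set of a filled member is a union of components of the expansion. So every filled member meeting $U$ contains $U$. This proves (E) for every subfamily.

To apply this, choose $x\in U^+$ and $y\in U^-$ such that $F$ meets $U$ only in $\{x,y\}$.

- If $G$ is simple, $b\equiv t\ge2$ and $U=K_{t,t}$, add all edges of $U$ except $xy$. This covers square-free 2-matchings and $K_{t,t}$-free $t$-matchings.
- If $b\equiv2$ and $U$ is Hamilton-laceable, meaning that any two vertices on opposite sides are joined by a Hamilton path, add such a path from $x$ to $y$. This covers the setting of [12].

### Even factors and triangle-free 2-matchings

Let $D$ be a digraph without loops or parallel arcs. Let $G$ have vertices $v^+,v^-$ for each vertex $v$ of $D$, and an edge $u^+v^-$ for each arc $uv$. With $b\equiv1$, matchings of $G$ correspond to collections of disjoint directed paths and cycles.

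Let $\Gamma$ be the undirected graph of pairs joined in both directions. For $K\subseteq\Gamma$, let $\widehat K\subseteq G$ consist of both copies of each vertex of $K$ and both directions of each edge. Recall that $K$ is *factor-critical* if $K-v$ has a perfect matching for every $v$. Adding an odd ear, open or closed, preserves this property [8].

We consider two cases.

- **Even factors.** Assume that the reverse of each odd directed cycle is also in $D$. Call odd directed cycles *bad*. The members are the graphs $\widehat K$ with $K\subseteq\Gamma$ factor-critical and $|V(K)|\ge3$.
- **Triangle-free 2-matchings.** Assume that $D$ is symmetric. Call directed triangles *bad*. The members are the graphs $\widehat K$ with $K\subseteq\Gamma$ a *triangle cluster* [2], that is, a nontrivial connected graph whose blocks are triangles. Clusters are factor-critical.

A bad cycle $C$ fills $\widehat C$. Conversely, a matching that fills $\widehat K$ partitions the odd set $V(K)$ into directed cycles within $K$. One of these is odd, and hence bad. So the feasible matchings are exactly those without bad cycles.

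We verify (E) for $\mathcal U-Z$. Let $F$ and $\widehat K$ satisfy its premise. Choose $x,y\in V(K)$ such that $F$ meets $\widehat K$ only in $\{x^+,y^-\}$.

The symmetric difference of perfect matchings of $K-x$ and $K-y$ gives an even path $P$ from $y$ to $x$ such that $K-V(P)$ has a perfect matching. If $x=y$, take $P$ trivial. Expand $F$ by adding $P$, directed from $y$ to $x$, and both directions of each edge of that matching.

Suppose the expansion fills a member avoiding $Z$. That member contains a bad cycle $C$ of the expansion. This cycle meets $K$, since otherwise $F$ would fill $\widehat C$. So $C$ consists of $P$ and an odd ear of $K$. Therefore $K\cup C$ is factor-critical, and $\widehat{K\cup C}$ is filled and avoids $Z$. This settles even factors.

For triangles it remains to show that $P$ is trivial, for then $K\cup C$ is a cluster. Otherwise $P=yvx$. The arc $xy$ belongs to $F$, so $xy\notin E(K)$. Since the blocks of $K$ are triangles, $x$ and $y$ lie in different components of $K-v$. Both components have even order, so $K-\{v,x,y\}$ has no perfect matching. This contradicts the choice of $P$.

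For even factors, this also proves (1) for Takazawa's family of all odd vertex sets. Indeed, each $\widehat K$ is connected, and by (2) the other components in an optimal certificate have at most one edge. For triangles, Example 2 shows why clusters must be included as members.

## 5. Weights

A weight function $w:E\to\mathbb R$ is *vertex-induced on $U$* if there is a potential $\pi_U:V(U)\to\mathbb R$ with $w(xy)=\pi_U(x)+\pi_U(y)$ on every edge $xy$ of $U$.

Consider the linear program that maximizes $w\cdot\xi$ subject to
$$
0\le \xi\le1,\qquad \xi(\delta(v))\le b(v)\quad(v\in V),\qquad \xi(E(U))\le k(U)-1\quad(U\in\mathcal U).
$$
A *dual solution* consists of nonnegative numbers $p(v)$, $q(e)$ and $r(U)$ satisfying
$$
p(x)+p(y)+q(e)+\sum_{U:\,e\in E(U)}r(U)\ge w(e)\qquad(e=xy\in E).
$$
Its value is $\sum_v b(v)p(v)+\sum_e q(e)+\sum_U (k(U)-1)r(U)$.

We now need to prescribe the deficient vertices of an expansion, as the procedure Modify in [13] also does.

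> **(E⁺)** Every member meets both colour classes. Moreover, in (E), for any $x\in U^+$ and $y\in U^-$ such that $F$ meets $U$ only in $\{x,y\}$, the added edges can be required to have degree $b(v)-1$ at $v=x,y$ and degree $b(v)$ elsewhere in $U$.

This implies $b(U^+)=b(U^-)=k(U)$. The expansions given in Section 4 for the five problems all have this form.

**Theorem 4.** *Suppose every $\mathcal U-Z$ satisfies (E⁺), and $w$ is vertex-induced on every member. Then the maximum weight $\nu$ of a feasible $b$-matching is the value of a dual solution in which the members with $r(U)>0$ are disjoint. This dual solution can be chosen integral if $w$ is integral.*

In particular, the linear program has an integral optimal solution, and at most $|V|/2$ members have $r(U)>0$. These are the conclusions of [13, Theorem 4.1]. The case of $K_{t,t}$ gives Makai's theorem [9].

*Proof.* We repeat the induction, with $\nu$, $\nu_U$ and $\nu_H$ now denoting maximum weights. The case $\mathcal U=\emptyset$ follows from the total unimodularity of bipartite incidence matrices.

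If $w$ is integral, choose the potentials integral. This is possible because, in each component of a member, we may add a constant on one side and subtract it on the other. Put
$$f(U)=\sum_{v\in V(U)}b(v)\pi_U(v).$$
A $b$-matching that fills $U$ has weight $f(U)$ on $E(U)$. Call $U$ *binding* if $\nu_U+f(U)>\nu$. Then (3) and the deletion step hold with weight in place of size. So we may choose a maximal binding member $U$. Write $k=k(U)$ and $f=f(U)$.

Let $m^\pm$ be the minimum of $\pi_U$ on $U^\pm$, and put $\mu=m^++m^-$. Define $\rho=\pi_U-m^\pm$ on $U^\pm$, and $\rho=0$ elsewhere. Form $H$ as before. Give an edge with original ends $x,y$ the weight
$$w'(xy)=w(xy)-\rho(x)-\rho(y).$$
The weights on members of $\mathcal U-U$ do not change.

Expand an optimal solution of $H$ using (E⁺). On a side of $U$ that it does not meet, prescribe a deficient vertex with $\rho=0$. The expansion has weight $\nu_H+f-\mu$. The maximality argument for (4) therefore gives
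$$\nu_H+f-\mu\le\nu. \tag{5}$$
Since $U$ is binding, it follows that $\nu_H<\nu_U+\mu$.

By induction, take a dual solution $(p',q',r')$ for $H$ of value $\nu_H$, and put $s=p'(u^+)+p'(u^-)$. Its restriction to $G-U$ is a dual solution, so $\nu_U\le\nu_H-s$. Hence $s<\mu$. Define
$$
p(v)=\rho(v)+p'(u^\pm)\quad(v\in U^\pm),\qquad r(U)=\mu-s .
$$
Keep the other values of $(p',q',r')$, and set all remaining variables to zero.

The constraint of an edge $xy$ of $U$ holds with equality, since $w(xy)=\rho(x)+\rho(y)+\mu$. For any other edge, both sides of its constraint in $H$ increase by $\rho(x)+\rho(y)$. So we have a dual solution for $G$. Since $\sum_v b(v)\rho(v)=f-k\mu$, its value is
$$
\nu_H-s+(f-k\mu)+ks+(k-1)(\mu-s)=\nu_H+f-\mu .
$$
By (5) and weak duality, this equals $\nu$. The construction preserves disjointness and integrality. ∎

## 6. Scope

The general matroid and arborescence encodings of [13] are not covered. Formula (1) already fails for their smallest case, Example 3 with $\Gamma=K_2$. I make no claim about the $C_{4k+2}$-free example of [13] beyond the instances that satisfy the hypothesis above.

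Theorem 4 requires weights that are vertex-induced on every member, including the larger members introduced in Section 4. It therefore does not recover the general weighted theorems for even factors or triangle-free 2-matchings.

## References

1. M. A. Babenko, A faster algorithm for the maximum even factor problem, arXiv:1004.2115.
2. G. Cornuéjols and W. Pulleyblank, A matching problem with side conditions, *Discrete Math.* 29 (1980), 135–159.
3. W. H. Cunningham and J. F. Geelen, Vertex-disjoint dipaths and even dicircuits, manuscript, 2001.
4. J. Edmonds, Paths, trees, and flowers, *Canad. J. Math.* 17 (1965), 449–467.
5. A. Frank, Restricted $t$-matchings in bipartite graphs, *Discrete Appl. Math.* 131 (2003), 337–346.
6. D. Hartvigsen, Finding maximum square-free 2-matchings in bipartite graphs, *J. Combin. Theory Ser. B* 96 (2006), 693–705.
7. Z. Király, $C_4$-free 2-factors in bipartite graphs, EGRES Technical Report TR-2001-13.
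8. L. Lovász and M. D. Plummer, *Matching Theory*, AMS Chelsea, 2009.
9. M. Makai, On maximum cost $K_{t,t}$-free $t$-matchings of bipartite graphs, *SIAM J. Discrete Math.* 21 (2007), 349–360.
10. G. Pap, Combinatorial algorithms for matchings, even factors and square-free 2-factors, *Math. Program.* 110 (2007), 57–69.
11. G. Pap and L. Szegő, On the maximum even factor in weakly symmetric graphs, *J. Combin. Theory Ser. B* 91 (2004), 201–213.
12. K. Takazawa, Finding a maximum 2-matching excluding prescribed cycles in bipartite graphs, *MFCS 2016*, LIPIcs 58, 87:1–87:14.
13. K. Takazawa, Excluded $t$-factors in bipartite graphs: Unified framework for nonbipartite matchings, restricted 2-matchings, and matroids, arXiv:1708.00582 (2017). Journal version: *SIAM J. Discrete Math.* 36 (2022).
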